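\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ad}{\mathcal{A}}

\title{Layered solutions with dihedral symmetry for Allen-Cahn systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
Let $W:\R^2\to\R$ be a symmetric double well potential with minima $\ba_\pm$. Alessio and Montecchiari proved that, if the minimal one dimensional connections between $\ba_-$ and $\ba_+$ are finitely many, non scalar and non degenerate, then the system $-\Delta v+\nabla W(v)=0$ has infinitely many solutions on $\R^3$ which tend uniformly to $\ba_\pm$ as $x\to\pm\infty$, have dihedral symmetry in $(y,z)$, and approach minimal connections along prescribed rays. We give a short, self-contained proof which does not need non degeneracy. We minimize on prisms with triangular section and compare the minimum on each prism with the minimum on the preceding one by a translation.}

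\bigskip
\noindent{\scriptsize{\bf Mathematics Subject Classification:} 35J47, 35J50, 35B08, 35B40, 34C37.}

\section{Introduction}

This paper deals with entire solutions $v:\R^3\to\R^2$ of the problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta v+\nabla W(v)=0&\text{on }\R^3,\\
\lim\limits_{x\to\pm\infty}v(x,y,z)=\ba_\pm&\text{uniformly in }(y,z)\in\R^2.
\end{cases}
\end{equation}
Here $\ba_\pm=(\pm1,0)$, and the potential $W\in C^3(\R^2,\R)$ is subject to the following conditions:
\begin{description}
\item[$(W_1)$] $W$ vanishes at $\ba_\pm$, is positive elsewhere, and $\nabla^2W(\ba_\pm)$ is positive definite;
\item[$(W_2)$] for some $R>1$, $\nabla W(\xi)\cdot\xi>0$ whenever $|\xi|>R$;
\item[$(W_3)$] $W(\xi_1,\xi_2)$ is even in $\xi_1$ and even in $\xi_2$.
\end{description}

A solution of \eqref{eq:P} describes a flat transition layer between the pure phases $\ba_-$ and $\ba_+$. For a single equation the profile of such a layer is the same at all its points: this is the Gibbons conjecture, settled in \cite{BBG,BHM,Fa}. For systems several profiles may coexist. Alama, Bronsard and Gui \cite{ABG} found planar solutions which pass from one minimal profile to another as $y$ runs over $\R$. Schatzman \cite{Sch} treated potentials without symmetry, and Alessio \cite{A} obtained planar solutions with prescribed energy. Three dimensional solutions with dihedral symmetry were constructed by Alessio and Montecchiari in \cite{AM}. Our purpose is to give a much shorter proof of their theorem.

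\medskip
To state it, let $\hat\HH_1$ be the set of those $q\in H^1_{loc}(\R)^2$ such that $q_1$ is odd, $q_2$ is even, $q_1>0$ on $(0,\infty)$ and $q-\ba_+\in H^1(0,\infty)^2$. Put
\[
\varphi_1(q)=\int_\R\tfrac12|\dot q|^2+W(q)\,dx,\qquad
m_1=\inf_{\hat\HH_1}\varphi_1,\qquad
\MM_1=\{q\in\hat\HH_1\mid\varphi_1(q)=m_1\},
\]
and write $\bar q=(q_1,-q_2)$. We assume that
\begin{itemize}
\item[$(*)$] the set $\MM_1$ is finite, and each of its elements satisfies $q_2(0)\ne0$.
\end{itemize}

\begin{Theorem}\label{T:main}
Assume $(W_1)$, $(W_2)$, $(W_3)$ and $(*)$. For each integer $j\ge2$ there are $q\in\MM_1$ and a solution $v_j\in C^2(\R^3,\R^2)$ of \eqref{eq:P} such that $\check v_j(x,\rho,\theta)=v_j(x,\rho\cos\theta,\rho\sin\theta)$ has the following properties:
\begin{itemize}
\item[$(i)$] $\check v_j$ is $\frac{2\pi}{j}$-periodic in $\theta$;
\item[$(ii)$] for every integer $k$, uniformly in $x\in\R$,
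\[
\lim_{\rho\to+\infty}\check v_j\big(x,\rho,\tfrac\pi2+\tfrac\pi j(\tfrac12+k)\big)=
\begin{cases}q(x)&\text{for $k$ odd},\\ \bar q(x)&\text{for $k$ even}.\end{cases}
\]
\end{itemize}
Moreover, the zero set of the second component of $v_j$ consists of exactly $j$ planes through the $x$ axis. In particular \eqref{eq:P} has infinitely many geometrically distinct solutions.
\end{Theorem}

This contains \cite[Theorem 1.1]{AM}, where it is also assumed that $\varphi_1''(q)$ is coercive at every $q\in\MM_1$ (hypothesis $(**)$ there). In \cite{AM} a renormalized functional is minimized on an infinite wedge. To show that it is finite, and to read off the behaviour of its minima, one has to study the planar heteroclinic solutions, the planar periodic solutions, and the rate at which the energy of the latter tends to that of the former. Non degeneracy is used in this analysis. It is also assumed in the general results of Alikakos and Fusco \cite{AF1,AF2} on the convergence of symmetric minimizers to a one dimensional profile.

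Our proof involves no planar solutions. We minimize the energy in excess of the one dimensional minimum on the prisms $(0,\infty)\times T_n$, where $T_n$ is a right triangle of height $n$ whose hypotenuse lies on one of the rays in $(ii)$. The minimum $c_n$ is $O(n)$. If a strip of fixed width along the hypotenuse is removed from $T_n$, what remains is a translate of $T_{n-1}$, with the same boundary conditions. Hence the excess energy of the minimizer over the strip is at most $c_n-c_{n-1}$, and this is bounded along a subsequence. The limit solution thus has finite excess energy over an infinite strip adjacent to the ray, and $(ii)$ follows by compactness.

The other ingredients are known. The wedge, its boundary conditions and the reflections are those of \cite{AM}, which builds on the scalar construction in \cite{ACM}; see \cite{BFS} for a general treatment of such symmetries. The subtraction of the one dimensional energy is as in \cite{ABG}. Selecting the $n$ with bounded increment $c_n-c_{n-1}$ is a discrete form of Struwe's monotonicity trick \cite{St}. Exponential estimates like our Lemma \ref{L:decay} are known for vector minimizers, see \cite[Theorem 1.1]{AF1}; we prove the one we need directly, by Widman's hole-filling device \cite{Wi,GG}. Apart from basic facts on Sobolev spaces, we use without proof only interior elliptic estimates and the strong maximum principle for a scalar equation.

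Section 2 contains the one fact about $\MM_1$ that we need. The problems on prisms are studied in Section 3, and Theorem \ref{T:main} is proved in Section 4.

\begin{Remark}\label{R:const}
We fix some notation. Subscripts $1,2$ on a map denote its components, and $C$ denotes positive constants depending only on $W$ and $j$. Set $\ba=\ba_+$ and
\[
K=\{\xi\in\R^2\mid \xi_1\ge0,\ \xi_2\ge0,\ |\xi|\le R\}.
\]
The set $K$ is compact and convex, and $\ba$ is the only zero of $W$ in it. So by $(W_1)$ there is $\lambda\ge1$ with
\begin{equation}\label{eq:quad}
\lambda^{-1}|\xi-\ba|^2\le W(\xi)\le\lambda|\xi-\ba|^2\qquad\text{for all }\xi\in K.
\end{equation}
The map $\Pi(\xi)=\frac{R}{\max\{R,|\xi|\}}(|\xi_1|,|\xi_2|)$ sends $\R^2$ to $K$, is $1$-Lipschitz, fixes $\ba$, and preserves each of the conditions $\xi_1=0$ and $\xi_2=0$. By $(W_2)$ and $(W_3)$, $W\circ\Pi\le W$. Therefore composition with $\Pi$ preserves the admissible classes used below and does not increase the energy. Finally, by $(W_3)$, $\partial_iW$ vanishes where $\xi_i=0$, so
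\begin{equation}\label{eq:lin}
|\partial_iW(\xi)|\le C|\xi_i|\qquad\text{for }|\xi|\le R,\ i=1,2.
\end{equation}
\end{Remark}

\section{One dimensional solutions}

It is convenient to work on the half line and without sign constraint. Let
\[
X=\{q\in\ba+H^1(0,\infty)^2\mid q_1(0)=0\},\qquad
J(q)=\int_0^\infty\tfrac12|\dot q|^2+W(q)\,dx,\qquad m=\frac{m_1}{2}.
\]
We identify $q\in X$ with its extension to $\R$ having $q_1$ odd and $q_2$ even. Then $\hat\HH_1\subset X$ and $\varphi_1=2J$.

\begin{Lemma}\label{L:1d}
We have $\inf_XJ=m$. If $q^n\in X$ map $[0,\infty)$ into $K$ and $J(q^n)\to m$, then a subsequence converges locally uniformly to an element of $\MM_1$. In particular some element of $\MM_1$ maps $[0,\infty)$ into $K$.
\end{Lemma}

\begin{proof}
Clearly $\inf_XJ\le m$. If $q\in X$ and $t>0$, the map $(|q_1|+txe^{-x},q_2)$, $x\ge0$, belongs to $\hat\HH_1$, and its action $J$ tends to $J(q)$ as $t\to0$. Hence $J(q)\ge m$.

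By \eqref{eq:quad}, $(q^n-\ba)$ is bounded in $H^1(0,\infty)^2$. A subsequence of $(q^n)$ therefore converges, weakly and locally uniformly, to some $q\in X$ with $q([0,\infty))\subset K$, and $J(q)\le m$ by lower semicontinuity. Thus $q$ minimizes $J$ on $X$ and solves $\ddot q=\nabla W(q)$ on $(0,\infty)$. Since $q_1\geq 0$ there, a zero of $q_1$ in $(0,\infty)$ would also be a zero of $\dot q_1$. As $|\ddot q_1|\le C|q_1|$ by \eqref{eq:lin}, this would force $q_1\equiv0$, whereas $q_1(+\infty)=1$. So $q\in\MM_1$. For the last assertion, compose any minimizing sequence with $\Pi$.
\end{proof}

\section{Minimal solutions on triangular prisms}

Fix $j\ge2$ and put $\alpha=\frac{\pi}{2j}$. We write $p=(y,z)$ and consider the sector $S$ and the strip $\Sigma$ given by
\[
S=\{p\mid 0<y<z\tan\alpha\},\qquad \Sigma=\{p\in S\mid y>(z-1)\tan\alpha\}.
\]
For integers $n\ge1$ let
\[
T_n=S\cap\{z<n\},\qquad \Sigma_n=\Sigma\cap\{z<n\},\qquad F_n=(0,\infty)\times T_n,
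\]
and, with the boundary conditions understood in the sense of traces,
\[
\Ad_n=\{u\in\ba+H^1(F_n)^2\mid u_1=0\text{ on }\{x=0\},\ u_2=0\text{ on }\{y=0\}\}.
\]
Nothing is prescribed on the other two faces of $F_n$. Put $e(u)=\frac12|\nabla u|^2+W(u)$ and, for $u\in\Ad_n$ and measurable $D\subset T_n$,
\[
E_D(u)=\int_D\Big(\int_0^\infty e(u)\,dx-m\Big)\,dp,\qquad c_n=\inf_{\Ad_n}E_{T_n}.
\]
For almost every $p\in T_n$ we have $u(\cdot,p)\in X$. Hence, by Lemma \ref{L:1d},
\begin{equation}\label{eq:pos}
E_D(u)\ge\int_D\big(J(u(\cdot,p))-m\big)\,dp\ge0 .
\end{equation}

\begin{Lemma}\label{L:min}
There is $C_0>0$ such that $0\le c_n\le C_0n$ for all $n$. The infimum $c_n$ is attained at some $u^n\in\Ad_n$ with values in $K$.
\end{Lemma}

\begin{proof}
Take $q\in\MM_1$ with $q([0,\infty))\subset K$, and let $w=(q_1(x),\min\{y,1\}\,q_2(x))$. Then $w\in\Ad_n$ and $w$ takes values in $K$. Where $y>1$ we have $\int_0^\infty e(w)\,dx=m$. Where $y<1$, \eqref{eq:quad} gives $e(w)\le\frac12|\dot q|^2+(\frac12+\lambda)|q-\ba|^2$, so $\int_0^\infty e(w)\,dx\le C_0$ with $C_0$ independent of $n$. The area of $T_n\cap\{y<1\}$ is at most $n$, whence $c_n\le C_0n$.

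Note that $E_{T_n}(u)=\int_{F_n}e(u)-m|T_n|$. By Remark \ref{R:const} there is a minimizing sequence with values in $K$, and by \eqref{eq:quad} it is bounded in $\ba+H^1(F_n)^2$. A subsequence converges weakly and almost everywhere. Its limit belongs to $\Ad_n$, takes values in $K$, and is a minimizer by lower semicontinuity.
\end{proof}

The next lemma is the main point of the paper.

\begin{Lemma}\label{L:strip}
For infinitely many $n$ we have $E_{\Sigma_n}(u^n)\le C_0+1$.
\end{Lemma}

\begin{proof}
Let $n\ge2$. Up to a segment, $T_n$ is the disjoint union of $\Sigma_n$ and $T_{n-1}+(0,1)$. The restriction to $F_{n-1}$ of $w(x,y,z)=u^n(x,y,z+1)$ belongs to $\Ad_{n-1}$, because a translation in $z$ preserves the planes $x=0$ and $y=0$. Therefore
\[
c_n=E_{\Sigma_n}(u^n)+E_{T_{n-1}}(w)\ge E_{\Sigma_n}(u^n)+c_{n-1}.
\]
Since $c_n\le C_0n$, the inequality $c_n-c_{n-1}>C_0+1$ cannot hold for all large $n$.
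\end{proof}

The uniform limits in \eqref{eq:P} will come from the following inequality. By $B_r(P)$ we denote the open ball with centre $P$ and radius $r$.

\begin{Lemma}\label{L:hole}
There is $\kappa\in(0,1)$ such that, for all $n,k\ge1$ and all $P=(x,p)\in\R^3$ with $x\ge k+1$,
\[
\int_{F_n\cap B_k(P)}e(u^n)\le\kappa\int_{F_n\cap B_{k+1}(P)}e(u^n).
\]
\end{Lemma}

\begin{proof}
Write $u=u^n$, and let $I_k$, $I_{k+1}$ be the two integrals. Let $\eta:\R^3\to[0,1]$ be $1$-Lipschitz, with $\eta=0$ in $B_k(P)$ and $\eta=1$ outside $B_{k+1}(P)$, and set $w=\ba+\eta(u-\ba)$. Since $\eta=1$ on the plane $\{x=0\}$ and $w_2=\eta u_2$, we have $w\in\Ad_n$. By convexity $w$ takes values in $K$. So \eqref{eq:quad} yields
\[
e(w)\le|\nabla u|^2+|u-\ba|^2+\lambda|u-\ba|^2\le\Lambda\,e(u),\qquad\Lambda=\lambda+\lambda^2\ge2.
\]
Now $e(w)=0$ in $B_k(P)$ and $w=u$ outside $B_{k+1}(P)$. The minimality of $u$ thus gives $I_{k+1}\le\Lambda(I_{k+1}-I_k)$, which is the claim with $\kappa=1-1/\Lambda$.
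\end{proof}

We now extend $u^n$ by reflection. Writing $z+iy=\rho e^{i\phi}$, we have $S=\{0<\phi<\alpha\}$. The reflections $\phi\mapsto-\phi$ and $\phi\mapsto2\alpha-\phi$ in the sides of $S$ generate a dihedral group $G$ of order $4j$. The function $h=\rho^j\sin(j\phi)$ changes sign under the first reflection and is invariant under the second. Hence $h\circ g=\varepsilon(g)h$ for a homomorphism $\varepsilon:G\to\{\pm1\}$. Let $\Gamma$ be the group of the isometries
\[
\gamma(x,p)=(\sigma x,gp),\quad\sigma=\pm1,\ g\in G,\qquad\text{and put}\quad\tau_\gamma(\xi)=(\sigma\xi_1,\varepsilon(g)\xi_2).
\]
Then $\gamma\mapsto\tau_\gamma$ is a homomorphism, $\tau_\gamma^{-1}=\tau_\gamma$, and $\nabla W\circ\tau_\gamma=\tau_\gamma\nabla W$ by $(W_3)$. We call a map $v$ \emph{equivariant} if $v\circ\gamma=\tau_\gamma v$ for all $\gamma\in\Gamma$.

The sets $\gamma F_n$ are disjoint and fill, up to a null set, the prism $\Omega_n=\R\times Q_n$, where $Q_n$ is an open regular $2j$-gon centred at $0$ with inradius $n$. Let $v^n$ be the equivariant extension of $u^n$ to $\Omega_n$.

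\begin{Lemma}\label{L:refl}
The map $v^n$ is a weak solution of $-\Delta v+\nabla W(v)=0$ in $\Omega_n$.
\end{Lemma}

\begin{proof}
The only components that are reflected oddly across a face of $F_n$ are $u^n_1$ across $\{x=0\}$ and $u^n_2$ across $\{y=0\}$, and they vanish there. So the traces from adjacent cells $\gamma F_n$ agree, and $v^n\in H^1_{loc}(\Omega_n)^2$. Given $\psi\in C_0^\infty(\Omega_n)^2$, the map $\psi^*=\sum_{\gamma\in\Gamma}\tau_\gamma\,\psi\circ\gamma$ is equivariant. In particular $\psi_1^*=0$ on $\{x=0\}$ and $\psi_2^*=0$ on $\{y=0\}$, so that $u^n+t\psi^*\in\Ad_n$ for all $t\in\R$. Changing variables in each cell and using the minimality of $u^n$, we get
\[
\int_{\Omega_n}\nabla v^n\cdot\nabla\psi+\nabla W(v^n)\cdot\psi
=\int_{F_n}\nabla u^n\cdot\nabla\psi^*+\nabla W(u^n)\cdot\psi^*=0.\qedhere
\]
\end{proof}

\section{Three dimensional solutions}

Since $|v^n|\le R$, the interior $L^p$ and Schauder estimates \cite[Chapters 4 and 9]{GT} give $\|v^n\|_{C^{2,1/2}(B_1(P))}\le C$ whenever $B_2(P)\subset\Omega_n$. We may therefore choose a subsequence of the integers provided by Lemma \ref{L:strip} along which $v^n\to v$ in $C^2_{loc}(\R^3)^2$. The limit is an equivariant solution of $-\Delta v+\nabla W(v)=0$ on $\R^3$. Setting $F=(0,\infty)\times S$, we have, for some constant $L\ge R$,
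\[
v(\overline F)\subset K,\qquad |v|\le R,\qquad|\nabla v|\le L .
\]
For $p\in S$ let $f(p)=J(v(\cdot,p))-m$, possibly $+\infty$. If $f(p)$ is finite, then $v(\cdot,p)\in X$ by \eqref{eq:quad}; thus $f\ge0$. We apply Fatou's lemma first in $x$ and then in $p$, and use \eqref{eq:pos} and Lemma \ref{L:strip}. With $n$ running over the chosen subsequence, this gives
\begin{equation}\label{eq:finite}
\int_\Sigma f\,dp\le\liminf_{n}\int_{\Sigma_n}\big(J(u^n(\cdot,p))-m\big)\,dp\le C_0+1.
\end{equation}

We first determine the behaviour of $v$ as $x\to\pm\infty$.

\begin{Lemma}\label{L:decay}
There is $\mu>0$ such that $|v(\pm x,p)-\ba_\pm|\le Ce^{-\mu x}$ for all $x\ge0$ and $p\in\R^2$.
\end{Lemma}

\begin{proof}
As $v$ is bounded and equivariant, it suffices to estimate $\delta=|v(P)-\ba|$ at points $P=(x,p)\in\overline F$ with $x\ge1$. Let $N$ be the integer part of $x$ and $I_k=\int_{F\cap B_k(P)}e(v)$. Letting $n\to\infty$ in Lemma \ref{L:hole}, we find $I_k\le\kappa I_{k+1}$ for $1\le k\le N-1$. Since $e(v)$ is bounded,
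\[
I_1\le\kappa^{N-1}I_N\le C\kappa^NN^3.
\]
On the other hand, let $r=\delta/(2L)\le1$. Since $F$ is a convex cone, the set $P+(F\cap B_r(0))$ is contained in $F\cap B_1(P)$. Its volume is $r^3|F\cap B_1(0)|$, and on it $|v-\ba|\ge\delta/2$. By \eqref{eq:quad} we obtain $\delta^5\le CI_1\le C\kappa^NN^3$, and the lemma follows.
\end{proof}

Next we consider the side of $S$ that borders $\Sigma$. Its direction is $\omega=(\sin\alpha,\cos\alpha)$.

\begin{Lemma}\label{L:ray}
There is $q\in\MM_1$ such that $v(\cdot,t\omega)\to q$ uniformly on $\R$ as $t\to+\infty$.
\end{Lemma}

\begin{proof}
The set $\Sigma$ is open, $0\in\overline\Sigma$, and $\Sigma+t\omega\subset\Sigma\cap\{z>t\cos\alpha\}$ for $t>0$. So for each $r>0$ the set $D_r=\{p\in\Sigma\mid|p|<r\}$ has positive area, and by \eqref{eq:finite}
\[
\inf_{p\in D_r}f(t\omega+p)\le\frac1{|D_r|}\int_{\Sigma\cap\{z>t\cos\alpha\}}f\,dp\longrightarrow0\qquad\text{as }t\to+\infty.
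\]
Given any sequence $t_k\to+\infty$, we can therefore find, along a subsequence, points $p_k\in\Sigma$ with $p_k\to0$ and $f(t_k\omega+p_k)\to0$. By Lemma \ref{L:1d}, along a further subsequence, $v(\cdot,t_k\omega+p_k)$ converges locally uniformly to an element of $\MM_1$. By Lemma \ref{L:decay} the convergence is uniform on $\R$, and since $|\nabla v|\le L$, the maps $v(\cdot,t_k\omega)$ have the same uniform limit. This shows that
\begin{equation}\label{eq:dist}
\inf_{q\in\MM_1}\|v(\cdot,t\omega)-q\|_{L^\infty(\R)}\to0\qquad\text{as }t\to+\infty.
\end{equation}
The curve $t\mapsto v(\cdot,t\omega)$ is continuous in $L^\infty(\R)^2$ and $\MM_1$ is finite. Hence the curve converges to a single element of $\MM_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We show that the map $v$ constructed above has the properties required of $v_j$. It solves \eqref{eq:P} by Lemma \ref{L:decay}. Let $\check v$ be its expression in cylindrical coordinates, and note that $\theta=\frac\pi2-\phi$. The rotations by $\pm\frac\pi j$ belong to $G$ and change the sign of $h$. By equivariance,
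\begin{equation}\label{eq:rot}
\check v(x,\rho,\theta+\tfrac\pi j)=\big(\check v_1(x,\rho,\theta),-\check v_2(x,\rho,\theta)\big),
\end{equation}
which gives $(i)$. The direction $\omega$ corresponds to $\theta=\frac\pi2-\frac\pi{2j}$, that is, to $k=-1$ in $(ii)$. So Lemma \ref{L:ray} proves $(ii)$ for $k=-1$, and \eqref{eq:rot} extends it to every $k$.

Finally, let $V$ be the second component of $v$. It is nonnegative on $\overline F$, and it is even with respect to the planes $x=0$ and $\phi=\alpha$. Thus $V\ge0$ in the wedge $U=\R\times\{\rho>0,\ 0<\phi<\frac\pi j\}$, and $\Delta V\le CV$ there by \eqref{eq:lin}. By the strong maximum principle \cite[Theorem 3.5]{GT}, $V$ is either positive or identically zero in $U$. The second case is excluded, because $V(0,t\omega)\to q_2(0)\ne0$ by $(*)$. Since $V$ is odd in $y$, it vanishes on the plane $y=0$. By \eqref{eq:rot}, the zero set of $V$ is then exactly $\R\times\{h=0\}$, a union of $j$ planes through the $x$ axis. The number of these planes is unchanged by rigid motions of $\R^3$ and by changes of sign of the components. Hence different values of $j$ give geometrically distinct solutions.
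\end{proof}

\begin{Remark}
The finiteness of $\MM_1$ was used only to pass from \eqref{eq:dist} to a single limit, and the condition $q_2(0)\ne0$ only in the last paragraph of the proof. Section 5 of \cite{AM} also shows, under the non degeneracy hypothesis, that the sections $z=\mathrm{const}$ of the solution on the wedge approach the set of minimal planar heteroclinic solutions. That property is not part of the statement of \cite[Theorem 1.1]{AM}, and we neither use nor prove it.
\end{Remark}

\end{document}
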